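# Spectral invariance for every Hörmander metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Weyl–Hörmander calculus is always spectrally invariant. If $g$ is any Hörmander metric, $a\in S(1,g)$, and $a^w$ is invertible on $L^2$, then the inverse has a symbol in $S(1,g)$. This was known only under additional hypotheses such as geodesic temperance. Our theorem is quantitative and covers non-smooth symbols with finitely many derivatives. We also construct Hörmander metrics that are not geodesically temperate. For these, polynomial bounds on inverses and the $C^\infty$ functional calculus both fail. A Gevrey functional calculus holds for every metric.

## 1. Introduction

Let $V=\mathbb R^{2n}$, with symplectic form $\sigma((x,\xi),(y,\eta))=\xi\cdot y-x\cdot\eta$. For a positive definite quadratic form $q$, put $q^\sigma(T)=\sup_{q(S)\le1}\sigma(S,T)^2$. We write $(q/q')^{\pm1}\le K$ for $K^{-1}q'\le q\le Kq'$.

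A *Hörmander metric* is a measurable family $(g_X)_{X\in V}$ of positive definite forms such that $g_X\le g_X^\sigma$ and, for some $C_0\ge 1$ and $N_0\ge 0$,

$$g_X(X-Y)\le C_0^{-1}\ \Longrightarrow\ (g_X/g_Y)^{\pm1}\le C_0\qquad\text{(slow variation)},$$

$$(g_X/g_Y)^{\pm1}\le C_0\big(1+g^\sigma_X(X-Y)\big)^{N_0}\qquad\text{(temperance)}.$$

Let $S_k(g)$ be the space of $a\in C^k(V)$ for which

$$\|a\|_k=\sup\big\{|\partial_{T_1}\cdots\partial_{T_j}a(X)|:\ X\in V,\ j\le k,\ g_X(T_i)\le1\big\}<\infty .$$

Put $S(1,g)=\bigcap_kS_k(g)$ and $\Psi(g)=\{a^w:a\in S(1,g)\}$, where $a^w$ is the Weyl quantization. The operator norm on $L^2(\mathbb R^n)$ is denoted by $\|\cdot\|$.

The spectral invariance problem asks whether $\Psi(g)$ contains the inverse of each of its $L^2$-invertible elements.

### Previous results

Beals [4] and Ueberberg [21] proved spectral invariance for $S^0_{\rho,\delta}$, and Beals also treated the Beals–Fefferman classes. Abels and Pfeuffer [1] extended their commutator method to non-smooth symbols. For Hölder coefficients and the types $(\rho,\delta)=(0,0)$ and $(1,0)$, they showed that the inverse is pseudodifferential, with a finite loss of regularity. In [2] they proved invariance of the spectrum for certain slowly varying elliptic non-smooth symbols of type $(\rho,\delta)$.

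In the general calculus, the best results are due to Bony and Chemin [9, Theorem 7.6] and Bony [7, 8]; see also [16, Theorem 2.6.27]. They all require an additional hypothesis. Its standard form is *geodesic temperance*:

$$(g_X/g_Y)^{\pm1}\le C\big(1+\operatorname{dist}(X,Y)\big)^N. \tag{GT}$$

Here dist is the Riemannian distance of $g^\sigma$ in [7, 8], and of the geometric mean of $g$ and $g^\sigma$ in [16, 17]. The two versions agree when $g=g^\sigma$.

Bony [8] verified (GT) for the Beals–Fefferman metrics, and showed that under (GT) functions of pseudodifferential operators are pseudodifferential. The hypothesis is inherited by later work on the $H_\infty$-calculus [6] and on Fredholm theory [17]. Bilyj, Schrohe and Seiler record the general problem in [6, §6]: "It is not clear whether this algebra is always spectrally invariant." To our knowledge it was also unknown whether (GT) can fail.

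### New results

We settle both questions.

**Theorem A.** *Let $g$ be any Hörmander metric. There are $\kappa>0$, $\Lambda\in\mathbb N$ and constants $C(k)$, depending only on $n,C_0,N_0$, with the following property. Let $k\ge0$, $k'=\Lambda(k+1)$ and $a\in S_{k'}(g)$. Then $A=a^w$ is bounded on $L^2$. If it is invertible, then $A^{-1}=b^w$ with $b\in S_k(g)$, and*

$$\|b\|_k\le\|A^{-1}\|\,\exp\Big(C(k)\big(\|a\|_{k'}\|A^{-1}\|\big)^\kappa\Big). \tag{1.1}$$

*In particular, $\Psi(g)$ is spectrally invariant in $\mathcal B(L^2)$.*

In the next statement, admissible weights $m$, the classes $S(m,g)$ and the Sobolev spaces $H(m,g)$ are as in [9, 16].

**Corollary B.** *Let $g$ be any Hörmander metric.*

1. *Let $a\in S(m,g)$. If $a^w:H(mm_1,g)\to H(m_1,g)$ is bijective for one admissible $m_1$, then it is bijective for all of them, and its inverse has a symbol in $S(1/m,g)$.*
2. *$\Psi(g)$ is closed under holomorphic functional calculus. If $A=A^*\in\Psi(g)$ and $f$ is a compactly supported Gevrey function of order less than $1+1/\kappa$, then $f(A)\in\Psi(g)$.*
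3. *Suppose $h_g(X)=\sup_{T\ne0}(g_X(T)/g_X^\sigma(T))^{1/2}$ tends to $0$ at infinity. If $a\in S(1,g)$ and $a^w$ is Fredholm on $L^2$, then $\liminf_{X\to\infty}|a(X)|>0$.*

Part 3 was proved in [17] under (GT).

**Theorem C.** *For every $\beta\in(0,1)$ there are a dimension $n$, a continuous Hörmander metric $g=g^\sigma$ on $\mathbb R^{2n}$, an operator $U\in\Psi(g)$ with $\|U\|=1$, and constants $c>0$, $k_0\in\mathbb N$ such that:*

1. *There are points $Y_t$, $t\in\mathbb R$, with $\operatorname{dist}(Y_0,Y_t)\le\sqrt n\,|t|$ and $\sup_{T\neq0}g_{Y_t}(T)/g_{Y_0}(T)\ge c\,e^{c|t|^\beta}$. Thus (GT) fails.*
2. *For $0<\eta\le\frac12$, the symbol $b_\eta$ of $(I-(1-\eta)U)^{-1}$ satisfies $\|b_\eta\|_{k_0}\ge c\exp(c\,\eta^{-\beta/(1-\beta)})$.*
3. *If $f$ is continuous and $f(U+U^*)\in\Psi(g)$, then $f$ is Gevrey of order $1/\beta$ on $(-2,2)$. Thus $\Psi(g)$ is not closed under $C^\infty$ functional calculus.*

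So the exponential form of (1.1) and the Gevrey hypothesis in Corollary B are both necessary, and no single $\kappa$ works for all metrics in all dimensions. We do not optimize $\Lambda$, and we do not claim to improve the explicit derivative counts of [1] for the two types treated there.

### Method

The key fact is geometric (Proposition 2). For every Hörmander metric, the logarithm of the natural off-diagonal weight is comparable to a power, with exponent less than one, of a distance function. We prove this by combining temperance with the nonpositive curvature of the space of quadratic forms. Polynomial off-diagonal decay then becomes subexponential decay in a metric space, and such decay is preserved by inversion.

Throughout, $C$ denotes a constant that may depend on $n,C_0,N_0$ and on the numerical parameters in the statement, but never on points of $V$. The constants $C_1,C_2,s_0,s_1,\theta$ depend only on $n,C_0,N_0$.

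## 2. The geometry of a Hörmander metric

Fix $X$. By Williamson's theorem there are linear symplectic coordinates in which

$$g_X=\sum_j\lambda_j^{-1}(dx_j^2+d\xi_j^2),\qquad g^\sigma_X=\sum_j\lambda_j(dx_j^2+d\xi_j^2),\qquad\lambda_j\ge1.$$

The geometric mean of these two forms is $G_X=\sum_j(dx_j^2+d\xi_j^2)$. Thus $g\le G=G^\sigma$. Write $|T|_X=G_X(T)^{1/2}$.

The following lemma is known ([19], [16, Proposition 2.2.20]). We include the short proof.

**Lemma 1.** *There are $C,N$ such that both $(g_X/g_Y)^{\pm1}$ and $(G_X/G_Y)^{\pm1}$ are at most $C(1+|X-Y|_X)^N$.*

*Proof.* Put $R=1+|X-Y|_X^2$. In the coordinates above, write $Y-X=T'+T''$, where $T'$ contains the components with $\lambda_j\ge C_0R$. Then $g_X(T')\le C_0^{-1}$ and $g_X^\sigma(T'')\le C_0R^2$.

Let $Z=X+T'$. Slow variation gives $(g_X/g_Z)^{\pm1}\le C_0$, and hence $g_Z^\sigma(Y-Z)\le C_0^2R^2$. Temperance at $Z$ gives the bound for $g$. Duality gives it for $g^\sigma$. It follows for $G$ because the geometric mean is monotone and homogeneous [5, Chapter 4]. ∎

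For positive definite forms $Q_0,Q_1$, choose coordinates with $Q_0(v)=\sum v_i^2$ and $Q_1(v)=\sum\mu_iv_i^2$. Set

$$\delta(Q_0,Q_1)=\Big(\sum\log^2\mu_i\Big)^{1/2},\qquad Q_t(v)=\sum\mu_i^tv_i^2\quad(0\le t\le1).$$

The function $\delta$ is a distance of nonpositive curvature [5, Chapter 6]. This means that, for every positive definite $Q$,

$$\delta(Q,Q_t)^2\le(1-t)\,\delta(Q,Q_0)^2+t\,\delta(Q,Q_1)^2-t(1-t)\,\delta(Q_0,Q_1)^2. \tag{2.1}$$

Define $\ell(X,Y)=\log(e+|X-Y|_X+|X-Y|_Y)\ge1$. By Lemma 1,

$$\ell(X,Y)+\delta(G_X,G_Y)\le C\log(e+|X-Y|_X). \tag{2.2}$$

**Proposition 2.** *There are $\theta\in(0,1)$, $c>0$ and a distance $d$ on $V$ such that $c\,\ell(X,Y)\le d(X,Y)\le\ell(X,Y)$ for $X\ne Y$, and*

$$d(X,Y)\le\max\{d(X,Z),d(Z,Y)\}+\theta\min\{d(X,Z),d(Z,Y)\} \tag{2.3}$$

*for all $X,Y,Z$.*

*Proof.* For $R\ge1$, call $X_0,\dots,X_k$ an *$R$-chain* if $\ell(X_{j-1},X_j)\le R$ for all $j$. Put

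$$\psi(k)=\sup\frac{\delta(G_{X_0},G_{X_k})}{R},\qquad\phi(k)=\sup\frac{\ell(X_0,X_k)}{R}.$$

The suprema run over all $R\ge1$, all $R$-chains with $k$ steps, and all Hörmander metrics with the given $n,C_0,N_0$. Both functions are nondecreasing, since points may be repeated. The function $\psi$ is subadditive, and it is finite by (2.2). Hence $\psi(k)/k$ tends to $\alpha=\inf_k\psi(k)/k$.

*Step 1: $\alpha=0$.* Suppose $\alpha>0$. Put

$$\varepsilon_k=\frac1k\Big(1+\max_{0\le j\le k}\big(\psi(j)-\alpha j\big)\Big).$$

Then $\varepsilon_k\to0$. Take $k$ so large that $\varepsilon_k<\alpha$. Since $\psi(k)\ge\alpha k$, there is an $R$-chain with

$$\delta(G_{X_0},G_{X_k})\ge(\alpha-\varepsilon_k)kR .$$

Let $Q_0=G_{X_0}$ and $Q_1=G_{X_k}$. For $t=j/k$, the definition of $\psi$ gives

$$\delta(G_{X_j},Q_0)\le(\alpha t+\varepsilon_k)kR,\qquad\delta(G_{X_j},Q_1)\le(\alpha(1-t)+\varepsilon_k)kR .$$

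Insert these three bounds in (2.1). The terms in $\alpha^2$ cancel, leaving

$$\delta(G_{X_j},Q_{j/k})\le\eta_kkR,\qquad\text{where }\ \eta_k=\big(\tfrac32\alpha\varepsilon_k+\varepsilon_k^2\big)^{1/2}\to0 .$$

In coordinates diagonalizing $Q_0$ and $Q_1$ as above, define the norm $|v|_*^2=\sum\min(1,\mu_i)v_i^2$. It satisfies $|v|_*^2\le Q_t(v)$ for all $t\in[0,1]$. Summing over the steps of the chain gives

$$|X_k-X_0|_*\le\sum_{j=1}^ke^{\eta_kkR}\,|X_j-X_{j-1}|_{X_j}\le k\,e^{\eta_kkR+R}.$$

Let $Z-X_0$ consist of the components of $X_k-X_0$ with $\mu_i\ge1$. Then both $|Z-X_0|_{X_0}$ and $|Z-X_k|_{X_k}$ are at most $|X_k-X_0|_*$. Applying (2.2) to $(X_0,Z)$ and to $(X_k,Z)$, we get

$$(\alpha-\varepsilon_k)kR\le\delta(G_{X_0},G_Z)+\delta(G_Z,G_{X_k})\le C(\log k+\eta_kkR+R).$$

Divide by $kR$ and let $k\to\infty$. This gives $\alpha\le0$, a contradiction.

*Step 2: $\phi(k)=o(k)$.* Along an $R$-chain, $\delta(G_{X_0},G_{X_j})\le\psi(k)R$ for all $j\le k$. Therefore $|X_k-X_0|_{X_0}\le k\,e^{\psi(k)R+R}$. By (2.2) and Step 1,

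$$\phi(k)\le C(1+\log k+\psi(k))=o(k).$$

*Step 3: a chain inequality.* Fix an integer $m\ge4$ with $\phi(2m)\le m/2$. Define $p>1$ by $(m/2)^p=m$. We claim that for arbitrary points and all $k\ge1$,

$$\ell(X_0,X_k)^p\le m\,\Sigma,\qquad\text{where }\ \Sigma=\sum_{j=1}^k\ell(X_{j-1},X_j)^p. \tag{2.4}$$

We use induction on $k$, the case $k=1$ being clear. Starting from $X_0$, take the longest run of steps, possibly empty, that contributes at most $\Sigma/m$ to the sum. Then take one single step, and repeat until the chain is exhausted.

A run and the following single step together contribute more than $\Sigma/m$. So the chain is cut into at most $2m$ pieces. Each run has fewer than $k$ steps, so by induction the endpoints of a nonempty run satisfy $\ell^p\le\Sigma$. The same bound holds for each single step. The cut points therefore form a $\Sigma^{1/p}$-chain, and

$$\ell(X_0,X_k)\le\phi(2m)\,\Sigma^{1/p}\le(m\Sigma)^{1/p}.$$

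This proves (2.4).

*Step 4: the distance.* Put $d(X,X)=0$. For $X\ne Y$, let $d(X,Y)^p$ be the infimum of $\Sigma$ over all finite chains from $X$ to $Y$. By (2.4), $m^{-1/p}\ell\le d\le\ell$ off the diagonal. Concatenating chains gives $d(X,Y)^p\le d(X,Z)^p+d(Z,Y)^p$.

By convexity, $(1+t^p)^{1/p}\le1+\theta t$ on $[0,1]$, where $\theta=2^{1/p}-1<1$. This proves (2.3). ∎

Step 1 is inspired by the geometric proof of the multiplicative ergodic theorem [15]. Steps 3 and 4 follow the principle that a space without almost geodesic chains is a snowflake, for which see Tyson and Wu [20].

By Lemma 1, (2.2) and Proposition 2, we can fix $C_1\ge1$ such that

$$d(X,Y)\le C_1\log(e+|X-Y|_X), \tag{2.5}$$

$$1+|X-Y|_X,\quad(g_X/g_Y)^{\pm1},\quad(G_X/G_Y)^{\pm1}\ \le\ e^{C_1d(X,Y)}. \tag{2.6}$$

The metric $G$ is slowly varying, so it has a standard partition of unity [14, Lemma 18.4.4]. That is, for a fixed small $\varrho\le1$ there are:

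- balls $B_\nu=\{X:|X-X_\nu|_{X_\nu}<\varrho\}$, $\nu\ge1$, with bounded overlap;
- functions $0\le\varphi_\nu\in C_c^\infty(B_\nu)$, bounded in $S(1,G)$, with $\sum\varphi_\nu=1$.

All the $B_\nu$ have the same volume, since $\det G_X=1$. Put $s_0=(2n+1)C_1$. For $Y\in B_\nu$ we have $d(X,X_\nu)\ge d(X,Y)-C$. Hence (2.6) gives

$$\sum_\nu e^{-s_0d(X,X_\nu)}\le C\int_V(1+|X-Y|_X)^{-2n-1}\,dY\le C. \tag{2.7}$$

## 3. Symbols and off-diagonal decay

This section is a finite-regularity version of the confinement calculus of Bony–Lerner [10] and Bony–Chemin [9].

We use the following basic facts about Weyl quantization. The Hilbert–Schmidt and trace norms satisfy

$$\|a^w\|_{HS}=(2\pi)^{-n/2}\|a\|_{L^2},\qquad\sup|a|\le2^n\|a^w\|_{\rm tr},$$

and the symbol of a trace class operator is continuous. Affine symplectic changes of variables are implemented by unitary operators preserving the Schwartz space $\mathcal S$. For $\lambda(Z)=\sigma(Z-X,T)$, the operator $L_{T,X}=\lambda^w$ satisfies

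$$i[L_{T,X},a^w]=(\partial_Ta)^w,\qquad L_{T,X}\,a^w+a^wL_{T,X}=2(\lambda a)^w, \tag{3.1}$$

$$L_{T,Y}=L_{T,X}+\sigma(X-Y,T). \tag{3.2}$$

Let $H_X$ be the operator with symbol $Z\mapsto1+|Z-X|_X^2$. By *normal coordinates at $X$* we mean affine symplectic coordinates centred at $X$ in which $G_X$ is Euclidean. In such coordinates $H_X$ is the harmonic oscillator $1+|x|^2+|D|^2$. So $H_X\ge1$, $H_X$ is an automorphism of $\mathcal S$, and

$$\|L_{T,X}^jH_X^{-M}\|\le C\qquad(j\le2M,\ |T|_X\le1). \tag{3.3}$$

From now on $M$ is an integer with $M\ge C_1s_0$, and constants $C$ may depend on it. Write

$$H_\nu=H_{X_\nu},\qquad\Phi_\nu=\varphi_\nu^w,\qquad\Theta_\nu(a)=H_\nu^M(a\varphi_\nu)^wH_\nu^M .$$

Let $|a|_{k,\nu}$ be the supremum of $|\partial_{T_1}\cdots\partial_{T_j}a|$ on $B_\nu$, over $j\le k$ and $|T_i|_{X_\nu}\le1$.

**Lemma 3.**

- (a) $\|H_X^{-M}H_Y^{-M}\|\le Ce^{-Md(X,Y)/C_1}$.
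- (b) $\|\Theta_\nu(a)\|\le C|a|_{4M,\nu}$ *for* $a\in C^{4M}$.
- (c) $\|L_{T_1,X}\cdots L_{T_j,X}\Phi_\nu H_\nu^M\|_{HS}\le Ce^{C_1j\,d(X,X_\nu)}$ *for every $j$, whenever* $|T_i|_X\le1$.

*Proof.* (a) Let $\Delta=\min_Z(|Z-X|_X+|Z-Y|_Y)$. By (2.5), $d(X,Y)\le2C_1\log(e+\Delta)$.

The number $\Delta$ is the length of $X-Y$ in the infimal convolution of the norms $|\cdot|_X$ and $|\cdot|_Y$. Since $G=G^\sigma$, the $\sigma$-dual of this norm is $\max(|\cdot|_X,|\cdot|_Y)$. So there is $T$ with $|T|_X,|T|_Y\le1$ and $\sigma(X-Y,T)=\Delta$. By (3.2),

$$\Delta^{2M}H_X^{-M}H_Y^{-M}=H_X^{-M}(L_{T,Y}-L_{T,X})^{2M}H_Y^{-M}.$$

The operators $L_{T,X}$ and $L_{T,Y}$ commute. Expand with the powers of $L_{T,X}$ on the left. By (3.3) and its adjoint, the right side has norm at most $C$. Since also $\|H_X^{-M}H_Y^{-M}\|\le1$, we get the bound $C(e+\Delta)^{-2M}$, which implies (a).

(b) Use normal coordinates at $X_\nu$. By (3.1), the symbol of $\Theta_\nu(a)$ is obtained from $a\varphi_\nu$ by a fixed differential operator of order at most $4M$ with polynomial coefficients. This symbol is supported in the unit ball, so its $L^2$ norm is at most $C|a|_{4M,\nu}$.

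(c) Write $L_{T_i,X}=L_{T_i,X_\nu}+\sigma(X_\nu-X,T_i)$. By (2.6), both $|T_i|_{X_\nu}$ and $|\sigma(X_\nu-X,T_i)|$ are at most $e^{C_1d(X,X_\nu)}$. Now argue as in (b). ∎

By Lemma 3(a), (2.7) and Schur's test, the operator matrix $(H_\mu^{-M}H_\nu^{-M})_{\mu,\nu}$ is bounded on $\ell^2(L^2)$. Hence $Wu=(H_\nu^{-M}u)_\nu$ defines a bounded map $W:L^2\to\ell^2(L^2)$.

For polynomially bounded $a\in C^{4M}$ we have $a=\sum a\varphi_\nu$ in $\mathcal S'$. Thus, as forms on $\mathcal S$,

$$a^w=\sum_\nu H_\nu^{-M}\Theta_\nu(a)H_\nu^{-M}. \tag{3.4}$$

If $a\in S_{4M}(g)$, then $|a|_{4M,\nu}\le C\|a\|_{4M}$, because $g\le G$. In that case the series converges strongly to $W^*\operatorname{diag}(\Theta_\nu(a))W$. We conclude that

$$\|a^w\|\le C\|a\|_{4M},\qquad\sum_\nu\Phi_\nu=I\ \text{ strongly on }L^2. \tag{3.5}$$

For a continuous operator $A:\mathcal S\to\mathcal S'$, put

$$[A](X,Y)=\|H_X^{-M}AH_Y^{-M}\|\in[0,\infty].$$

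Fix a point $P\in V$. For $s,r\ge0$, define

$$N_{s,r}(A)=\sup_{X,Y}\,e^{s\,d(X,Y)-r\,d(X,P)}\,[A](X,Y),\qquad N_s=N_{s,0}.$$

These quantities depend on $M$. They increase with $s$ and decrease with $r$, and $N_s(A^*)=N_s(A)$.

Let $\mathcal L$ be the algebra of operators which, together with their formal adjoints, map $\mathcal S$ continuously into itself.

**Lemma 4.** *The following hold with constants independent of $P$.*

(a) *Let $M\ge C_1(s+r+s_0)$ and $a\in C^{4M}$. If $|a|_{4M,\nu}\le e^{r\,d(X_\nu,P)}$ for all $\nu$, then $N_{s,r}(a^w)\le C$.*

(b) *If $A,B$ are both bounded, or both in $\mathcal L$, then*

$$[AB](X,Y)\le C\sum_\nu[A](X,X_\nu)\,[B](X_\nu,Y), \tag{3.6}$$

$$N_{s,r+r'}(AB)\le C\,N_{s+r'+s_0,\,r}(A)\,N_{s,r'}(B). \tag{3.7}$$

(c) *Let $A$ be bounded. If for every $s$ there is an $M$ with $N_s(A)<\infty$, then $A\in\mathcal L$.*

(d) *There is $C_2$, independent of $M$, with the following property. If $a^w\in\mathcal L$, $s\ge C_2(r+1)$ and $N_{s,r}(a^w)<\infty$, then $a$ is continuous and $|a(P)|\le CN_{s,r}(a^w)$.*

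*Proof.* (a) The function $a$ is polynomially bounded, by (2.5). By (3.4) and Lemma 3,

$$[a^w](X,Y)\le C\sum_\nu e^{r\,d(X_\nu,P)}\,e^{-(s+r+s_0)(d(X,X_\nu)+d(X_\nu,Y))}.$$

The triangle inequality and (2.7) bound this by $Ce^{r\,d(X,P)-s\,d(X,Y)}$.

(b) For $u,v\in\mathcal S$, both $BH_Y^{-M}u$ and $A^*H_X^{-M}v$ lie in $L^2$. By (3.5), their inner product equals

$$\sum_\nu\big\langle\Theta_\nu(1)H_\nu^{-M}BH_Y^{-M}u,\ H_\nu^{-M}A^*H_X^{-M}v\big\rangle .$$

This gives (3.6). The triangle inequality and (2.7) then give (3.7).

(c) For $u\in\mathcal S$ we have $Au=\sum\Phi_\nu Au$ in $L^2$. If $|T_i|_P\le1$, Lemma 3(c) gives

$$\|L_{T_1,P}\cdots L_{T_j,P}\Phi_\nu Au\|_{L^2}\le Ce^{(C_1j-s)d(P,X_\nu)}N_s(A)\,\|H_P^Mu\|_{L^2}.$$

This is summable over $\nu$ when $s=C_1j+s_0$. So $A$ is continuous on $\mathcal S$. The same argument applies to $A^*$.

(d) Let $A=a^w$, and let $a_{\mu\nu}$ be the symbol of $\Phi_\mu A\Phi_\nu$. Take $|T|_{X_\mu}\le1$ and put $L=L_{T,X_\mu}$. By (3.1), the operator with symbol $\sigma(Z-X_\mu,T)^ja_{\mu\nu}(Z)$ is a convex combination of the operators

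$$\big(L^i\Phi_\mu H_\mu^M\big)\big(H_\mu^{-M}AH_\nu^{-M}\big)\big(H_\nu^M\Phi_\nu L^{j-i}\big),\qquad0\le i\le j.$$

The outer factors are Hilbert–Schmidt. By Lemma 3(c), the trace norm of the product is at most $Ce^{C_1j\,d(X_\mu,X_\nu)}[A](X_\mu,X_\nu)$. Take the supremum over $T$ and combine with the case $j=0$. This yields

$$|a_{\mu\nu}(Z)|\le C\big(e+|Z-X_\mu|_{X_\mu}\big)^{-j}\,e^{C_1j\,d(X_\mu,X_\nu)}\,[A](X_\mu,X_\nu).$$

Choose $j=\lceil C_1(r+s_0)\rceil$, and choose $C_2$ so that $C_2(r+1)\ge C_1j+s_0$ for all $r\ge0$. By (2.5),

$$|a_{\mu\nu}(Z)|\le CN_{s,r}(A)\,e^{r\,d(Z,P)}\,e^{-s_0d(Z,X_\mu)-s_0d(X_\mu,X_\nu)}.$$

By (2.5) and (2.7), $\sum a_{\mu\nu}$ converges locally uniformly and in $\mathcal S'$. Its sum is continuous and bounded by $CN_{s,r}(A)e^{r\,d(Z,P)}$.

Finally, using (3.5) twice gives $\langle Au,v\rangle=\sum_\mu\sum_\nu\langle\Phi_\nu u,A^*\Phi_\mu v\rangle$ for $u,v\in\mathcal S$. So the sum is $a$. ∎

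## 4. Proof of Theorem A

Put

$$\tau=\frac{1+\theta}2<1,\qquad\gamma=\log_2(1+\tau)<1,\qquad\kappa=\frac{2\gamma}{1-\gamma},\qquad s_1=\frac{2s_0}{1-\theta}.$$

The next proposition shows that the bounded operators with $N_s(A)<\infty$ form an inverse-closed algebra, with no loss in $s$. By Lemma 4(a), this algebra contains all operators with symbols in $S_{4M}(g)$. The squaring argument in the proof goes back to Brandenburg [11]; see also [12, 18]. It is inequality (2.3) that makes it applicable here.

**Proposition 5.** *Let $s\ge s_1$ and $M\ge C_1(s+s_0)$. Then $N_s(AB)\le CN_s(A)N_s(B)$ for bounded $A,B$. If $K\ge2$, $\|A\|\le K$, $N_s(A)\le K$ and $\|A^{-1}\|\le1$, then*

$$N_s(A^{-1})\le\exp(CK^\kappa).$$

*Proof.* Write $N=N_s$. Consider a term of (3.6) with $d(X,X_\nu)\ge d(X_\nu,Y)$. By (2.3),

$$e^{s\,d(X,Y)}[A](X,X_\nu)\,[B](X_\nu,Y)\le N(A)\,e^{\theta s\,d(X_\nu,Y)}\,[B](X_\nu,Y). \tag{4.1}$$

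The other terms satisfy the symmetric bound. Since $(1-\theta)s\ge s_0$, summing by (2.7) proves the product estimate.

If $\|R\|\le1$, then $[R]\le1$, and so $[R]\le[R]^\tau\le N(R)^\tau e^{-\tau sd}$. Use this for the last factor in (4.1), and symmetrically for the other terms. Since $(\tau-\theta)s\ge s_0$, we obtain

$$N(R^2)\le C\,N(R)^{1+\tau}.$$

Take the same $C\ge1$ here and in the product estimate. The numbers $y_j=C^{1/\tau}N(R^{2^j})$ satisfy $y_{j+1}\le y_j^{1+\tau}$. Put $E=\max(e,y_0)$. Expanding $m\ge1$ in base two gives

$$N(R^m)\le\prod_{2^j\le m}E^{(1+\tau)^j}\le E^{C'm^\gamma}. \tag{4.2}$$

Now let $q=1-K^{-2}\ge\frac34$ and $R=q^{-1}(I-K^{-2}A^*A)$. Since $I\le A^*A\le K^2I$, we have $\|R\|\le1$. Lemma 4(a) gives $N(I)\le C$, so $N(R)$ is bounded independently of $K$. Moreover,

$$A^{-1}=K^{-2}\sum_{m\ge0}q^mR^mA^*$$

in operator norm. Each $[\,\cdot\,](X,Y)$ is a seminorm dominated by the operator norm, so we may estimate $N$ term by term. By (4.2),

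$$N(A^{-1})\le C\sum_{m\ge0}\exp\big(-mK^{-2}+Cm^\gamma\big).$$

Young's inequality gives $Cm^\gamma\le\frac12mK^{-2}+C'K^\kappa$, and the result follows. ∎

### Smooth symbols

Let $a\in S(1,g)$, $A=a^w$ and $B=A^{-1}=b^w$, where a priori $b\in\mathcal S'$. By scaling, assume $\|B\|=1$.

By Lemma 4(a) and Proposition 5, for every $s$ there is an $M$ such that $N_s(A)$ and $N_s(B)$ are finite. By Lemma 4(c), $A,B\in\mathcal L$. Thus the identity $[L_{T,P},B]=-B[L_{T,P},A]B$ holds in the algebra $\mathcal L$.

Fix $P\in V$, $j\le k$, and vectors $T_1,\dots,T_j$ with $g_P(T_i)\le1$. For $J\subset\{1,\dots,j\}$, put $a_J=(\prod_{i\in J}\partial_{T_i})a$. Then $a_J^w\in\mathcal L$ by (3.1). Iterating the commutator identity gives

$$(\partial_{T_1}\cdots\partial_{T_j}b)^w=\sum(-1)^l\,B\,a_{J_1}^w\,B\cdots a_{J_l}^w\,B. \tag{4.3}$$

The sum runs over the ordered partitions $(J_1,\dots,J_l)$ of $\{1,\dots,j\}$ into nonempty sets. For $j=0$ it is just $B$.

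By (2.6) and $g\le G$,

$$|a_J|_{4M,\nu}\le C\|a\|_{4M+k}\,e^{C_1|J|\,d(X_\nu,P)}.$$

Choose, in this order,

$$r=C_1k,\qquad s=C_2(r+1),\qquad s'=\max(s+r+s_0,\,s_1),\qquad M=\lceil C_1(s'+r+s_0)\rceil .$$

Then $4M+k\le\Lambda_0(k+1)$, for an integer $\Lambda_0$ depending only on $n,C_0,N_0$.

Let $K=C\|a\|_{4M+k}$ with $C$ large. Since $\|A\|\ge1$, (3.5) gives $K\ge\max(2,\|A\|)$. Lemma 4(a) and Proposition 5 give

$$N_{s',\,C_1|J|}(a_J^w)\le K,\qquad N_{s'}(B)\le\exp(CK^\kappa).$$

Multiply out each term of (4.3) from right to left, using (3.7). The second indices add up to at most $r$, and $s'\ge s+r+s_0$. So each term has $N_{s,r}$ at most $\exp(C'K^\kappa)$.

By Lemma 4(d), the distribution $\partial_{T_1}\cdots\partial_{T_j}b$ is continuous, and its absolute value at $P$ is at most $\exp(C''K^\kappa)$. The constants do not depend on $P$ or on the $T_i$. Hence $b\in S_k(g)$, and (1.1) holds with $\Lambda_0(k+1)$ in place of $k'$.

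### Non-smooth symbols

Put $\Lambda=2\Lambda_0+1$ and $k'=\Lambda(k+1)$, so that $k'-1\ge\Lambda_0(k+2)$. Let $a\in S_{k'}(g)$. The operator $A=a^w$ is bounded by (3.5). Suppose it is invertible.

Take a standard partition of unity $(\chi_\nu)$ for $g$, subordinate to small $g$-balls with centres $Z_\nu$. Let $\zeta_{\nu,\varepsilon}$ be a fixed mollifier, rescaled to the ball $\{g_{Z_\nu}\le\varepsilon^2\}$. Set

$$a_\varepsilon=\sum_\nu\chi_\nu\cdot(a*\zeta_{\nu,\varepsilon}).$$

For small $\varepsilon$, slow variation and the mean value theorem give

$$a_\varepsilon\in S(1,g),\qquad\|a_\varepsilon-a\|_{k'-1}\le C\varepsilon\|a\|_{k'}.$$

By (3.5), $a_\varepsilon^w\to A$ in operator norm. So $a_\varepsilon^w$ is invertible for small $\varepsilon$, and its inverse $b_\varepsilon^w$ tends to $A^{-1}$ in norm. In particular $b_\varepsilon\to b$ in $\mathcal S'$.

The smooth case, with $k+1$ in place of $k$, bounds $\limsup_{\varepsilon\to0}\|b_\varepsilon\|_{k+1}$ by the right side of (1.1). By the Arzelà–Ascoli theorem, $b_\varepsilon\to b$ in $C^k$ on compact sets. Hence $b\in S_k(g)$ and (1.1) holds. ∎

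## 5. Proof of Corollary B

We use the standard composition theorem [14, Theorem 18.5.4]. The product $\#$, defined by $(a\#b)^w=a^wb^w$, is continuous from $S(m,g)\times S(m',g)$ to $S(mm',g)$, and $a\#b-ab\in S(mm'h_g,g)$.

**Part 1.** The following facts hold for every Hörmander metric ([9], [16, §2.6]). Symbols in $S(m,g)$ give bounded operators $H(mm_1,g)\to H(m_1,g)$, and $H(1,g)=L^2$. For each admissible $m$ there are $p_m\in S(m,g)$ and $q_m\in S(1/m,g)$ with $p_m\#q_m=q_m\#p_m=1$.

Thus $p_{m_1}\#a\#q_{mm_1}\in S(1,g)$ defines an invertible operator on $L^2$. By Theorem A, its inverse has a symbol $b\in S(1,g)$. Then $q_{mm_1}\#b\#p_{m_1}\in S(1/m,g)$ is a two-sided $\#$-inverse of $a$. It inverts $a^w$ on every space of the scale.

**Part 2.** By (1.1), the symbol of $(z-A)^{-1}$ is locally bounded in $S(1,g)$ on the resolvent set. By the resolvent identity it is continuous there. So Cauchy integrals converge in $S(1,g)$, which gives the holomorphic calculus.

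Let $A=A^*$, and let $u_t$ be the symbol of $e^{itA}$. Integrate over the contour at distance $\varepsilon\le1$ from $[-\|A\|,\|A\|]$. By (1.1), with constants depending on $A$ and $k$,

$$\|u_t\|_k\le C\exp\big(\varepsilon|t|+C\varepsilon^{-\kappa}\big).$$

Taking $\varepsilon=(1+|t|)^{-1/(1+\kappa)}$ gives $\|u_t\|_k\le C\exp(C|t|^{\kappa/(1+\kappa)})$.

If $f$ is compactly supported and Gevrey of order $\omega<1+1/\kappa$, then $|\hat f(t)|\le Ce^{-c|t|^{1/\omega}}$ with $1/\omega>\kappa/(1+\kappa)$. So $(2\pi)^{-1}\int\hat f(t)u_t\,dt$ converges in $S(1,g)$. It is the symbol of $f(A)$.

**Part 3.** Let $A=a^w$, and let $\Pi$ be the orthogonal projection onto $\ker A$. It is either zero or the Riesz projection of $A^*A$ at the isolated spectral point $0$. So $\Pi\in\Psi(g)$ by Part 2.

The space $\Pi\mathcal S\subset\mathcal S$ is dense in the finite-dimensional space $\ker A$, and hence equal to it. Therefore $\Pi$ has a Schwartz symbol.

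By Theorem A, $(A^*A+\Pi)^{-1}A^*=b^w$ with $b\in S(1,g)$. We have $b^wA=I-\Pi$ and $b\#a-ba\in S(h_g,g)$. It follows that $ba\to1$ at infinity. Since $b$ is bounded, the claim follows. ∎

## 6. Proof of Theorem C

We first define a metric along a curve and then extend it to the whole space. In this section all constants may depend on $\beta$.

### 6.1 The curve

By Assouad's embedding theorem [3], there are $q\in\mathbb N$, $c_0\in(0,1]$ and a map $\Gamma:\mathbb R\to\mathbb R^q$ with

$$c_0|s-t|^\beta\le|\Gamma(s)-\Gamma(t)|\le|s-t|^\beta .$$

Fix an integer $l$ with $c_0l^{1-\beta}>2$, and put $\varepsilon=c_0l^{-\beta}/4$.

We claim that for $s<t$ there is $u\in[s,t]$ such that $\Gamma(u)$ is at distance more than $\varepsilon(t-s)^\beta$ from the segment $[\Gamma(s),\Gamma(t)]$. Indeed, the points $\Gamma(s+i(t-s)/l)$, $0\le i\le l$, are at least $4\varepsilon(t-s)^\beta$ apart. If the claim failed, their nearest points on the segment would be at least $2\varepsilon(t-s)^\beta$ apart. The segment would then have length at least $2l\varepsilon(t-s)^\beta>(t-s)^\beta$, which is false.

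Let $\omega_1,\dots,\omega_n$ be an $\varepsilon/2$-net in the unit sphere of $\mathbb R^q$. This defines $n$. Put $h_j(u)=\omega_j\cdot\Gamma(u)$ and $N=2/\varepsilon$. Then

$$|h_j(t)-h_j(s)|\le|t-s|^\beta,\qquad\max_j\big(h_j(t)-h_j(s)\big)\ge\tfrac{c_0}2|t-s|^\beta. \tag{6.1}$$

For $u$ as in the claim, separate $\Gamma(u)$ from the segment by a unit vector, and approximate that vector by some $\omega_i$. We find that for all $s<t$ there are $i$ and $u\in[s,t]$ with

$$h_i(u)\ge\max\{h_i(s),h_i(t)\}+(t-s)^\beta/N. \tag{6.2}$$

Define a curve $x(u)$ in $\mathbb R^n$, norms along it, and functions $E_u$ by

$$x_j(u)=\int_0^ue^{h_j(v)}dv,\qquad\|w\|_{[u]}=\max_je^{-h_j(u)}|w_j|,\qquad E_u(y)=\log\big(1+\|y-x(u)\|_{[u]}\big).$$

For all $s,t\in\mathbb R$ and $y\in\mathbb R^n$,

$$|s-t|^\beta\le N\big(2+\max\{E_s(y),E_t(y)\}\big). \tag{6.3}$$

This is trivial if $|s-t|\le1$. If $t-s>1$, take $i,u$ as in (6.2), and integrate $e^{h_i}$ over a unit subinterval of $[s,t]$ containing $u$. This gives

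$$e^{h_i(u)-1}\le x_i(t)-x_i(s)\le|y_i-x_i(s)|+|y_i-x_i(t)|\le2\,e^{\max\{h_i(s),h_i(t)\}}\,e^{\max\{E_s(y),E_t(y)\}}.$$

Together with (6.2), this proves (6.3).

### 6.2 The metric

In the manner of McShane's extension formula, set

$$F_j(y)=\max_{u\in\mathbb R}\big(h_j(u)-2NE_u(y)\big),\qquad E(y)=\min_{u\in\mathbb R}E_u(y).$$

By (6.3), $E_u(y)\ge|u|^\beta/N-2-E_0(y)$. So these extrema are attained, in a bounded range of $u$ when $y$ is bounded. Hence each $F_j$ is continuous. Define

$$g_{(y,\xi)}=\sum_{j=1}^n\Big(e^{-2F_j(y)}dy_j^2+e^{2F_j(y)}d\xi_j^2\Big).$$

Clearly $g=g^\sigma$. To prove temperance, we first show that

$$E_v(y)\le2E(y)+2\quad\Longrightarrow\quad F_j(y)\le h_j(v)+4N\ \text{ for all }j. \tag{6.4}$$

The hypothesis gives $\max\{E_u(y),E_v(y)\}\le2E_u(y)+2$ for every $u$. By (6.1) and (6.3), $h_j(u)\le h_j(v)+4N+2NE_u(y)$. This is (6.4).

Now fix $y$ and $i$. Let $v$ attain the maximum defining $F_i(y)$, and let $u_0$ attain the minimum defining $E(y)$. Then

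$$2N\big(E_v(y)-E(y)\big)\le h_i(v)-h_i(u_0)\le N\big(2+E_v(y)\big).$$

So $v$ satisfies the hypothesis of (6.4). Writing $\|w\|_{(y)}=\max_je^{-F_j(y)}|w_j|$, we conclude that $\|w\|_{[v]}\le e^{4N}\|w\|_{(y)}$.

For every $z$ we have $E_v(z)\le E_v(y)+\log(1+\|z-y\|_{[v]})$. Therefore

$$F_i(z)\ge h_i(v)-2NE_v(z)\ge F_i(y)-2N\log\big(1+e^{4N}\|z-y\|_{(y)}\big).$$

This holds for all $i,y,z$. It implies $\|z-y\|_{(z)}\le C(1+\|z-y\|_{(y)})^{2N+1}$. Interchanging $y$ and $z$, we obtain

$$|F_i(z)-F_i(y)|\le C\log\big(e+\|z-y\|_{(y)}\big).$$

This gives both slow variation and temperance. So $g$ is a Hörmander metric.

At $y=x(u)$ we have $E_u(y)=0$. The definition of $F_j$ and (6.4) give

$$h_j(u)\le F_j(x(u))\le h_j(u)+4N. \tag{6.5}$$

Put $Y_u=(x(u),0)$. By (6.5), this curve has $g$-speed at most $\sqrt n$. By (6.1) and (6.5), for some $j$,

$$g_{Y_t}(\partial_{\xi_j})\big/g_{Y_0}(\partial_{\xi_j})\ge e^{c_0|t|^\beta-8N}.$$

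This proves Part 1.

### 6.3 A shift along the curve

Take $\chi\in C_c^\infty(-\frac1{10},\frac1{10})$ with $\|\chi\|_{L^2}=1$. For $m\in\mathbb Z$, put

$$e_m(y)=\prod_{j=1}^ne^{-h_j(m)/2}\,\chi\big(e^{-h_j(m)}(y_j-x_j(m))\big).$$

We have $|x_1(m\pm\frac12)-x_1(m)|\ge e^{h_1(m)}/(2e)>e^{h_1(m)}/10$, and $x_1$ is increasing. So the $e_m$ have disjoint supports and are orthonormal. Define

$$Uf=\sum_{m\in\mathbb Z}\langle f,e_m\rangle\,e_{m+1}.$$

Then $\|U\|=1$. We check that $U\in\Psi(g)$.

Let $\rho_m$ be the Weyl symbol of the $m$-th term. Use the symplectic coordinates $e^{-h_j(m)}(y_j-x_j(m))$ and $e^{h_j(m)}\xi_j$. In them, $g_{Y_m}$ is uniformly equivalent to the Euclidean metric, by (6.5). After the corresponding unitary rescaling, $e_m$ and $e_{m+1}$ lie in a fixed bounded subset of $C_c^\infty$, by (6.1). So in these coordinates the $\rho_m$ form a bounded subset of $\mathcal S(V)$.

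Let $Z=(z,\zeta)$ and $g_Z(T_i)\le1$. Temperance bounds $|T_i|_{Y_m}$ by a fixed polynomial in $|Z-Y_m|_{Y_m}$. The rapid decay of $\rho_m$ therefore gives

$$|\partial_{T_1}\cdots\partial_{T_k}\rho_m(Z)|\le C\big(1+|Z-Y_m|_{Y_m}\big)^{-1}\le C'e^{-E_m(z)}.$$

If $u_0$ minimizes $E_u(z)$, then $E_m(z)\ge|m-u_0|^\beta/N-2$ by (6.3). Hence $\sum_me^{-E_m(z)}$ converges locally uniformly and is bounded independently of $z$. So $\sum\rho_m\in S(1,g)$, and $U\in\Psi(g)$.

The same coordinates show that $\|H_{Y_m}^Me_m\|_{L^2}\le C$. By (2.6) and Part 1, $d(Y_0,Y_m)\ge c|m|^\beta-C$. Apply Lemma 4(a) with $s=1$, $r=0$ and $M=\lceil C_1(1+s_0)\rceil$, and put $k_0=4M$. For all $b\in S(1,g)$ we get

$$|\langle b^we_0,e_m\rangle|\le C\|b\|_{k_0}\,e^{-c|m|^\beta}. \tag{6.6}$$

**Part 2.** By Theorem A, $b_\eta\in S(1,g)$. For $m\ge0$,

$$\langle b_\eta^we_0,e_m\rangle=(1-\eta)^m\ge e^{-2\eta m}.$$

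By (6.6), $\|b_\eta\|_{k_0}\ge C^{-1}\exp(cm^\beta-2\eta m)$. Choose $m=\lfloor(c/(4\eta))^{1/(1-\beta)}\rfloor$. Then $2\eta m\le\frac c2m^\beta$, and the claim follows.

**Part 3.** On the closed span of the $e_m$, the operator $U$ is the bilateral shift. On the orthogonal complement it vanishes. Therefore

$$\langle f(U+U^*)e_0,e_m\rangle=\frac1{2\pi}\int_0^{2\pi}f(2\cos t)\,e^{-imt}\,dt .$$

If $f(U+U^*)\in\Psi(g)$, these Fourier coefficients are $O(e^{-c|m|^\beta})$ by (6.6). So $f(2\cos t)$ is Gevrey of order $1/\beta$. Since $2\cos t$ is an analytic diffeomorphism from $(0,\pi)$ onto $(-2,2)$, the function $f$ is Gevrey of the same order on $(-2,2)$. There are functions in $C_c^\infty(-2,2)$ without this property. ∎
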